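\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathsf X}
\newcommand{\Q}{\mathsf Q}
\newcommand{\rP}{\mathsf P}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\proj}[1]{\mathsf\Pi^{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Sdet}{Sdet}
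\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Mean projection in infinite dimension]{Determinantal processes and their mean projection\\ in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Determinantal measures, Grassmannians, mean projection theorem, interpolation, number rigidity, quaternion determinant}
\subjclass[2020]{60G55, 60D05, 60G42, 47B10}

\begin{document}

\begin{abstract}
We extend the mean projection theorem of Kassel and L\'evy from projections of finite rank to all locally trace class positive contractions, on a discrete or continuous space. The random projection is the limit of a martingale of least-squares interpolation operators. For a projection kernel, its off-diagonal minors form an orthonormal basis of the $L^2$ space of the process if and only if the process is number rigid and tolerant. We also construct determinantal linear processes on arbitrary direct integrals of real, complex or quaternionic Hilbert spaces.
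\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

The determinantal point process (DPP) attached to an $n$-dimensional space $H$ of functions consists of $n$ points at which the values of an element of $H$ can be prescribed freely. It thus comes with a random projection $\rP$ onto $H$, which sends a function to its interpolant. Kassel and L\'evy constructed a wider class of processes, the \emph{determinantal linear processes} (DLP), which are random subspaces of a space split into countably many finite-dimensional blocks \cite[Theorems 3.2, 4.19 and 6.6]{KL19}. In finite dimension, they proved for these processes the \emph{mean projection theorem}
\begin{equation}\label{eq:KL}
\E\big[\ext\rP\big]=\ext\proj H ,
\end{equation}
which says that each minor of $\rP$ has for mean the same minor of the orthogonal projection on $H$ \cite[Theorems 4.14 and 5.9]{KL19}. They asked for a continuous theory of DLP, for an analogue of \eqref{eq:KL} in that theory, and for a quaternionic version of \eqref{eq:KL}. In \cite{KL22} they proved \eqref{eq:KL} for continuous DPP of finite rank, and left infinite rank as a problem, in both the discrete and the continuous case.

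Our aim is to remove these finiteness assumptions. We prove \eqref{eq:KL} for every locally trace class positive contraction, whether or not it is a projection. We construct DLP for splittings which may be continuous and may have infinite-dimensional blocks, and the theorem holds for them too. We then find all the kernels for which the variance of $\rP$ obeys the formula known in finite rank. For projections, the answer is the rigidity and tolerance of Ghosh and Peres~\cite{GP17}.

Let us situate these results. The part of degree one of \eqref{eq:KL} has its origin in Kirchhoff's work on electrical networks. It appears in \cite{Mau76} and \cite[Proposition 6.8]{Lyo03} and, with the variance, in the work of Ermakov and Zolotukhin \cite{EZ60}; for finite $\op l$-ensembles see \cite{DKM20}. In infinite rank, a sample of a projection DPP is a uniqueness set for $H$. This is due to Lyons \cite{Lyo03} in the discrete case, to Ghosh \cite{Gho15} for rigid processes, and to Bufetov, Qiu and Shamov \cite{BQS21} in general. Extending \cite{BLPS01,Lyo03}, the last authors showed that conditional kernels, and their exterior powers, are martingales. Their martingale is the compression of ours to the unobserved part of the space. Bufetov and Qiu \cite{BQ22} studied the reconstruction of functions from the Bergman process, and Bufetov and Lazag \cite{BL21} proved identities akin to \eqref{eq:KL} for rigid processes on the line with integrable kernels. Finally, Neretin \cite{Ner05} embedded the $L^2$ space of a DPP in a fermionic Fock space, and Olshanski \cite{Ols20} realised the corresponding Fock representation in that $L^2$ space for several discrete processes, among them the discrete sine process.

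The difficulty in infinite rank is that the interpolant need not exist in $H$ (Example \ref{ex:bergman}), so that the first task is to define $\rP$. We do this by interpolating inside a bounded window and approximating in the least-squares sense outside it. With this choice, all minors are martingales as the window grows.

Section \ref{sec:overview} describes the results and gives examples. Section \ref{sec:det} contains the expansion of determinants on which the proofs rest. Section \ref{sec:mean} proves the mean projection theorem (Theorem \ref{thm:mean}) and a reconstruction inequality (Theorem \ref{thm:rec}). Section \ref{sec:DLP} constructs DLP (Theorem \ref{thm:DLP}). Section \ref{sec:ext} expands functionals of the process along the minors of $\rP$ and settles the case of equality for the variance (Theorems \ref{thm:parseval} and \ref{thm:equality}). Section \ref{sec:quat} deals with quaternions. We end with some questions.

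\section{Overview}\label{sec:overview}

\subsection{A projection for each window}

Let $H$ be a closed subspace of $E=L^2(S,\lambda)$ whose orthogonal projection $\op k$ is locally trace class, and let $\X$ be the associated DPP. Write $N_B$ for the number of points of $\X$ in a set $B$. For a bounded set $B$ and a function $f\in E$, consider the problem
\[
\text{minimise }\int_{S\setminus B}|h-f|^2\dd\lambda\quad\text{among the }h\in H\text{ such that }h=f\text{ on }\X\cap B .
\]
Almost surely it has a unique solution $\rP_Bf$. The map $\rP_B$ is a projection onto $H$. It is the orthogonal one when $B$ is empty, and it is the interpolation projection when $H$ has finite dimension and $B=S$. A general kernel $0\leq\op k\leq1$ is handled by writing it as the compression of a projection.

\subsection{Properties of the projections}

Let $B$ increase to $S$. Over the real or complex numbers, we prove the following.

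\begin{description}
\item[Mean projection] For each $f$, the function $\rP_Bf$ converges almost surely, locally in $L^2$, to a function $\rP f$. All the minors of $\rP_B$ converge almost surely and in $L^2$, and
\[\E\big[\det(\langle g_i,\rP f_j\rangle)_{i,j\leq m}\big]=\det(\langle g_i,\op kf_j\rangle)_{i,j\leq m}.\]
\item[Reconstruction] Suppose that $\op k=\proj H$. Almost surely, for every $f$ which agrees on $\X$ with some $h\in H$, one has $\rP f=h$. Thus $\rP$ extends the projection on $H$ parallel to the functions vanishing on $\X$. All the elements of $H$ are recovered simultaneously from their values on $\X\cap B$, with a local error controlled by their norm outside $B$.
\item[Variance] One has $\Var\langle g,\rP f\rangle\leq\langle g,\op kg\rangle\langle f,(1-\op k)f\rangle$. For a projection, equality holds for all $f$ and $g$ if and only if $\X$ is number rigid and tolerant. This means that the configuration outside $B$ determines $N_B$, and that the conditional law of the points inside is equivalent to $\lambda^{\otimes N_B}$ on distinct points.
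\item[Expansion] The minors of the block $H^\perp\to H$ of $\rP$ satisfy Parseval's identity in the $L^2$ space of the process. For a projection, they are an orthonormal basis exactly in the case of equality above.
\end{description}

\subsection{Examples}

\begin{example}\label{ex:bergman}
The limit $\rP f$ cannot be required to lie in $H$. Let $H$ be the Bergman space of the unit disc and $f$ the indicator function of a smaller concentric disc $B$. If $h\in H$ agrees with $f$ on $\X$, then $h(z)\prod_{x\in\X\cap B}(z-x)$ belongs to $H$ and vanishes on $\X$, so it is zero. Hence no such $h$ exists when $N_B>0$, as observed in \cite{BQS21}. In this case $\rP f$ is a holomorphic function which agrees with $f$ on $\X$, is not square integrable, and has mean $\proj Hf$.
\end{example}

\begin{example}
Let $S$ have two points, let $H$ be spanned by $h=(\cos\theta,\sin\theta)$, and let $f=(-\sin\theta,\cos\theta)$. Then $\langle h,\rP f\rangle$ equals $-\tan\theta$ with probability $\cos^2\theta$, and $\cot\theta$ otherwise. Its moments of order greater than $2$ are unbounded as $\theta\to0$, so the exponent $2$ in our bounds is the best possible. Its variance is $1$ for $0<\theta<\pi/2$ and $0$ for $\theta=0$. Even in finite rank, then, the variance formula needs a non-degeneracy assumption, which is tacit in \cite[Theorem 2.2]{KL22}.
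\end{example}

\begin{example}
The Ginibre process is number rigid and tolerant in discs \cite{GP17}. The sine process is number rigid \cite{Gho15}, and its conditional law in an interval is an orthogonal polynomial ensemble with positive weight \cite{Buf20}, so it is tolerant. For these two processes the Ermakov--Zolotukhin formula holds, and we obtain an orthonormal basis of the space of square integrable functionals.
\end{example}

\section{Bordered determinants}\label{sec:det}

This section fixes notation and writes the local densities of a DPP in the form that we need.

\subsection{Kernels and subspaces}\label{sec:setup}

Until Section \ref{sec:quat}, the field $\K$ is $\mathbb R$ or $\mathbb C$. Hilbert spaces are separable, and inner products are linear in the second variable. As in \cite{KL19}, $\op a_F^G:F\to G$ is the compression of an operator $\op a$. We write $fg^*$ for the operator $h\mapsto f\langle g,h\rangle$, and $\Gram(f_i)=\det(\langle f_i,f_j\rangle)$.

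Let $\lambda$ be a $\sigma$-finite measure on a standard Borel space $S$, and let $E=L^2(S,\lambda)$. A \emph{kernel} is a self-adjoint operator $0\leq\op k\leq1$ on $E$ for which there are Borel sets $S_r$ increasing to $S$ with $\Tr(1_{S_r}\op k1_{S_r})<\infty$. A \emph{window} is a Borel subset of one of the $S_r$.

We choose a Hilbert space $\tilde E=E\oplus E'$ and a closed subspace $H\subseteq\tilde E$ such that $\op k=(\proj H)_E^E$. One can always take $E'=E$ and $H=\{(\op k^{1/2}v,(1-\op k)^{1/2}v):v\in E\}$. Any choice will do, but in statements which assume $\op k$ to be a projection we take $E'=0$. Note that $E\cap H=\ker(1-\op k)$. We let $1_B$ act as $0$ on $E'$ and set $1_B^\perp=1-1_B$. For $f\in\tilde E$, we denote by $f(y)$ the value at $y$ of a version of its first component.

For each window $B$, the restriction of $1_B$ to $H$ is Hilbert--Schmidt. Hence there is a measurable map $y\mapsto\kappa_y\in H$ such that $h(y)=\langle\kappa_y,h\rangle$ is a version of each $h\in H$, and we always use this version. We set $\op k(y,y')=\langle\kappa_y,\kappa_{y'}\rangle$. For $x\in S^n$, let $M_x:H\to\K^n$ be the evaluation at $x_1,\dots,x_n$.

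A \emph{weight in $B$} is a Borel function $w:S\to[\varepsilon,1]$, for some $\varepsilon>0$, equal to $1$ outside the window~$B$. It acts on $E$ by multiplication and on $E'$ as the identity. For a configuration $\X$, we set $\Psi_w=\prod_{y\in\X}w(y)$. Let $\F_B$ be the $\sigma$-field generated by $\X\cap B$. The functions $\Psi_w$ with $w$ a weight in $B$ are bounded, are closed under products, and generate $\F_B$. By the monotone class theorem, they separate finite complex measures on $\F_B$ and are total in $L^2(\F_B)$.

\subsection{An expansion formula}

Let $\mathcal T$ be the space of trace class operators on $H$. Determinants on $1+\mathcal T$ are Fredholm determinants. We abbreviate $\sum_{n\geq0}\frac1{n!}\int_{B^n}\cdots\dd\lambda^{\otimes n}$ to $\int_{[B]}\cdots$.

\begin{lemma}\label{lem:exp}
Let $\op q\in1+\mathcal T$, and let $y\mapsto\op c_y$ be a Bochner integrable map from $B$ to $\mathcal T$ whose values have rank at most one. For $x\in B^n$, the function $z\mapsto\det(\op q+z\sum_i\op c_{x_i})$ is a polynomial of degree at most $n$. Let $\Delta(x)$ be its coefficient of $z^n$. Then $\Delta(x)=0$ if two of the $x_i$ coincide, and
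\[\det\Big(\op q+\int_B\op c_y\dd\lambda(y)\Big)=\int_{[B]}\Delta ,\]
with absolute convergence.
\end{lemma}

\begin{proof}
We have $\det(1+\op a)=\sum_Ne_N(\op a)$, where $e_N$ is a continuous homogeneous polynomial of degree $N$ and $|e_N(\op a)|\leq\|\op a\|_1^N/N!$. By polarisation, the associated symmetric $N$-linear form has norm at most $\mathrm e^N/N!$. We may therefore expand each term multilinearly at $(\op q-1)+\int_B\op c_y\dd\lambda(y)$ and rearrange. This gives the formula, with $\Delta(x)$ replaced by the $n$-th differential of $\det$ at $\op q$ in the directions $\op c_{x_1},\dots,\op c_{x_n}$.

The determinant is affine along every direction of rank one, so $\det(\op q+\sum_iz_i\op c_{x_i})$ is affine in each $z_i$. The differential is its coefficient of $z_1\cdots z_n$, which is $\Delta(x)$. If two points coincide, the degree in $z$ is less than $n$.
\end{proof}

For bounded maps $M,M':H\to\K^n$, we have
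\begin{equation}\label{eq:border}
\text{coefficient of $z^n$ in }\det(\op q+zM^*M')=\det\begin{pmatrix}\op q&-M^*\\M'&0\end{pmatrix}.
\end{equation}
To see this, put $z^{-1}$ in the lower right block, take the Schur complement, and let $z\to\infty$.

\subsection{The point process}\label{sec:DPP}

For a window $B$ and $x\in B^n$, set
\[\op q_B=(1_B^\perp)_H^H,\qquad \op b=\op b_{B,x}=\begin{pmatrix}\op q_B&-M_x^*\\M_x&0\end{pmatrix},\]
and let $p_B(x)$ be the coefficient of $z^n$ in $\det(\op q_B+zM_x^*M_x)$. This polynomial is non-negative for $z\geq0$, so $p_B(x)=\det\op b\geq0$. Lemma \ref{lem:exp} with $\op c_y=w(y)\kappa_y\kappa_y^*$, and then with $\op q=1$ and $\op c_y=(w(y)-1)\kappa_y\kappa_y^*$, gives
\[\int_{[B]}\Psi_w\,p_B=\det w_H^H=\int_{[B]}\prod_i(w(x_i)-1)\,\det(\op k(x_i,x_j))\]
for every bounded real function $w$ equal to $1$ outside $B$. Taking $w=1$ shows that $p_B$ is a probability density. The middle term does not depend on $B$, so these densities are consistent. They define a simple point process $\X$, whose correlation functions are $\det(\op k(x_i,x_j))$ by the last term. This is the DPP with kernel $\op k$ of \cite{Mac75,Sos00,ST03}. In particular $\E[N_B]=\Tr(1_B\op k1_B)$, and $\X$ almost surely avoids any given $\lambda$-null set.

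\section{The mean projection theorem}\label{sec:mean}

We now define the projections, prove that their minors are martingales, and identify the limit.

\subsection{The projection attached to a window}

Fix $B$ and $x\in B^n$, and drop them from the notation where convenient. If $\op b(h,\alpha)=0$, then $\|1_B^\perp h\|^2=\langle h,M^*\alpha\rangle=0$. Therefore
\begin{equation}\label{eq:ker}
\ker\op b=\{h\in\ker M:1_B^\perp h=0\}\oplus\ker M^*.
\end{equation}
Let $f\in\tilde E$, and write $f(x)=(f(x_i))_{i\leq n}$. By convexity, $h\in H$ minimises $\|1_B^\perp(h-f)\|$ under the constraint $Mh=f(x)$ if and only if it satisfies the constraint and $\proj H1_B^\perp(h-f)$ lies in the range of~$M^*$. In other words,
\begin{equation}\label{eq:system}
\op b(h,\alpha)=\big(\proj H1_B^\perp f,\ f(x)\big)\quad\text{for some }\alpha\in\K^n .
\end{equation}
When $x$ lists the points of $\X\cap B$, we have $p_B(x)>0$ almost surely, and then $\op b$ is invertible.

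\begin{definition}\label{def:P}
We denote by $\rP_Bf$ the unique $h\in H$ which agrees with $f$ on $\X\cap B$ and minimises $\|1_B^\perp(h-f)\|$.
\end{definition}

The map $\rP_B$ is linear and is the identity on $H$, and $\rP_\varnothing=\proj H$. A change of version of $f$ affects $\rP_Bf$ only on a null event. For an operator $\op u=\sum_{i=1}^mf_ig_i^*$ of finite rank on $\tilde E$, we write
\[\det(1+\op u\rP_B)=\det(\delta_{ij}+\langle g_i,\rP_Bf_j\rangle)_{i,j\leq m}.\]

\begin{proposition}\label{prop:key}
Let $\op u$ have finite rank, let $A=1+\op u$, and let $w$ be a weight in $B$. Then
\begin{align}
\E\big[\Psi_w\det(1+\op u\rP_B)\big]&=\det(wA)_H^H,\label{eq:key1}\\
\E\big[\Psi_w\,|\det(1+\op u\rP_B)|^2\big]&\leq\det(A^*wA)_H^H.\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
Define $\kappa'_y\in H$ by $\langle\kappa'_y,h\rangle=h(y)+\sum_if_i(y)\langle g_i,h\rangle$, a version of $(Ah)(y)$, and let $M'h=(\langle\kappa'_{x_i},h\rangle)_{i\leq n}$. Lemma \ref{lem:exp} with $\op c_y=w(y)\kappa_y\kappa_y'^*$, together with \eqref{eq:border}, gives
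\[\det(wA)_H^H=\int_{[B]}\Psi_w\det\op b',\qquad\text{where }\op b'=\begin{pmatrix}(1_B^\perp A)_H^H&-M^*\\M'&0\end{pmatrix}.\]
The difference $\op b'-\op b$ sends $(h,\alpha)$ to $\sum_i(\proj H1_B^\perp f_i,f_i(x))\langle g_i,h\rangle$. If $\op b$ is invertible, it follows from \eqref{eq:system} that
\begin{equation}\label{eq:ratio}
\det\op b'=p_B\,\det(1+\op u\rP_B).
\end{equation}
If $\op b$ is not invertible, one of the summands of \eqref{eq:ker} is non-zero. If $M^*\alpha=0$, then $(0,\alpha)$ lies in the kernel of $\op b'$. If $Mh=0$ and $1_B^\perp h=0$, then $(h,0)$ is orthogonal to the range of $\op b'$. In both cases $\det\op b'=0$. This proves \eqref{eq:key1}.

Next, consider the maps $Z=(1_B^\perp,\sqrt z\,M)$ and $Z'=(1_B^\perp A,\sqrt z\,M')$ from $H$ to $\tilde E\oplus\K^n$, for $z>0$. They satisfy
\begin{equation}\label{eq:CS}
|\det Z^*Z'|^2\leq\det(Z^*Z)\det(Z'^*Z').
\end{equation}
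On a finite-dimensional subspace of $H$ this is the Cauchy--Schwarz inequality in an exterior power, and the general case follows by letting the subspace increase. Let $p'_B(x)\geq0$ be the coefficient of $z^n$ in $\det Z'^*Z'$. Dividing \eqref{eq:CS} by $z^{2n}$ and letting $z\to\infty$, we get $|\det\op b'|^2\leq p_Bp'_B$. By \eqref{eq:ratio}, $p_B|\det(1+\op u\rP_B)|^2\leq p'_B$ wherever $p_B>0$. Finally $\int_{[B]}\Psi_wp'_B=\det(A^*wA)_H^H$ by Lemma~\ref{lem:exp}.
\end{proof}

\subsection{Passing to the limit}

We write $\rP_r=\rP_{S_r}$.

\begin{theorem}[Mean projection]\label{thm:mean}
Let $\op k$ be any kernel. All the vectors below are in $\tilde E$.

1. The sequence $\langle g,\rP_rf\rangle$ converges almost surely to a limit, denoted by $\langle g,\rP f\rangle$, and the minors $\det(\langle g_i,\rP_rf_j\rangle)$ converge in $L^2$. For every window $C$, the functions $1_C\rP_rf$ converge in norm, almost surely and in mean square, and $\E\|1_C\rP f\|^2\leq\E[N_C]\,\|f\|^2$.

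2. For every $m\geq1$ and every window $B$,
\begin{equation}\label{eq:mart}
\E\big[\det(\langle g_i,\rP f_j\rangle)_{i,j\leq m}\,\big|\,\F_B\big]=\det(\langle g_i,\rP_Bf_j\rangle)_{i,j\leq m}.
\end{equation}
In particular, if the vectors belong to $E$, then $\E[\det(\langle g_i,\rP f_j\rangle)]=\det(\langle g_i,\op kf_j\rangle)$.

3. One has
\[\E\big|\det(\langle g_i,\rP f_j\rangle)\big|^2\leq\Gram(\proj Hg_i)\Gram(f_i),\qquad \Var\langle g,\rP f\rangle\leq\|\proj Hg\|^2\,\|\proj{H^\perp}f\|^2 .\]
\end{theorem}

\begin{proof}
Let $B\subseteq B'$ be windows. A weight in $B$ is a weight in $B'$, and the right-hand side of \eqref{eq:key1} does not involve the window. Hence
\[\E[\det(1+\op u\rP_{B'})\mid\F_B]=\det(1+\op u\rP_B).\]
Replace $\op u$ by $s\op u$, with $s$ real, and take the coefficient of $s^m$. This shows that $\det(\langle g_i,\rP_Bf_j\rangle)$ is a martingale indexed by the windows. Its mean is its value at $B=\varnothing$.

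We now prove the bounds of the third assertion with $\rP_B$ in place of $\rP$. We may replace $g_i$ by $\proj Hg_i$ and then, by multilinearity and antisymmetry, assume that the $g_i$ are orthonormal in $H$. Let $H'$ be their orthogonal in $H$. The operator $A=1+s\op u$ is the identity on $H'$ and sends $g_i$ to $g_i+sf_i$. By the Schur complement formula,
\begin{equation}\label{eq:gram}
\det(A^*A)_H^H=\Gram\big((1-\proj{H'})(g_i+sf_i)\big).
\end{equation}
Apply \eqref{eq:key2} with $w=1$, divide by $s^{2m}$ and let $s\to\infty$. The second moment of the minor is at most $\Gram((1-\proj{H'})f_i)\leq\Gram(f_i)$. For $m=s=1$, the right-hand side of \eqref{eq:gram} is $|1+\langle g,f\rangle|^2+\|\proj{H^\perp}f\|^2$, which gives the bound on the variance.

Summing the first bound, with $m=1$, over an orthonormal basis of $L^2(C)$ gives $\E\|1_C\rP_Bf\|^2\leq\E[N_C]\|f\|^2$. All the assertions now follow from the convergence theorem for martingales bounded in $L^2$, with scalar or Hilbert space values.
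\end{proof}

Proposition \ref{prop:key} consequently holds with $\rP$ in place of $\rP_B$, for every weight. If $\op u$ is an operator on $E$, then \eqref{eq:key1} reads
\begin{equation}\label{eq:char}
\E\big[\Psi_w\det(1+\op u\rP)\big]=\det\big(1+\op k^{1/2}(wA-1)\op k^{1/2}\big).
\end{equation}
This identity characterises the variables $\langle g,\rP f\rangle$ with $f,g\in E$, which therefore do not depend on the choice of $H$. Nor do they depend on the sequence $(S_r)$: compare two sequences with their termwise union, using \eqref{eq:mart}. Finally, by the third assertion, $\langle g,\rP f\rangle$ is the limit in $L^2$ of the ordinary integrals $\int_{S_r}\bar g\,\rP f\dd\lambda$ when $g\in E$.

\subsection{Uniqueness and reconstruction}

The next result shows that $\rP$ gives the interpolant whenever there is one. Its exceptional event does not depend on the functions, which may thus be chosen in view of $\X$.

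\begin{theorem}[Reconstruction]\label{thm:rec}
For every window $C$ there is a random variable $\Gamma_C$, satisfying $\PP(\Gamma_C>a)\leq\E[N_C]/a$ for all $a>0$, such that the following holds almost surely. For all $r$, all $h\in\ker(1-\op k)$ and all square integrable functions $f$ on $S$ which agree with $h$ on $\X\cap S_r$,
\[\int_C|\rP_rf-h|^2\dd\lambda\leq\Gamma_C\int_{S\setminus S_r}|f-h|^2\dd\lambda .\]
\end{theorem}

If $f=h$ on $\X$, we get $\rP_rf\to h$ locally in $L^2$. The choice $f=0$ gives back the uniqueness theorem of \cite{BQS21}. The choice $f=1_{S_r}h$ recovers every $h$, linearly, from its values on $\X\cap S_r$, with the explicit error bound $\Gamma_C\int_{S\setminus S_r}|h|^2\dd\lambda$; compare \cite[Question A]{BQ22}.

The quantity $c_B$ in the proof is a form of the Papangelou intensity. Martingale arguments for this intensity appear in \cite{GY05}, and its link with completeness in \cite{Gho15}.

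\begin{proof}
Let $B$ be a window and let $x$ list $\X\cap B$. For $g\in\tilde E$, set $(h_0,\alpha)=\op b^{-1}(\proj Hg,0)$ and $c_B(g)=\langle g,h_0\rangle$. Then $h_0\in\ker M$, and $\langle g,h_1\rangle=\langle1_B^\perp h_0,1_B^\perp h_1\rangle$ for all $h_1\in\ker M$. Hence $c_B(g)=\|1_B^\perp h_0\|^2$ and
\begin{equation}\label{eq:cB}
|\langle g,h_1\rangle|^2\leq c_B(g)\,\|1_B^\perp h_1\|^2\qquad\text{for all }h_1\in\ker M .
\end{equation}

Suppose that $g$ is a unit vector of $H$, and let $H'$ be its orthogonal in $H$. Adding $s\,gg^*$ to $\op q_B$ multiplies $\det\op b$ by $1+sc_B(g)$. On the other hand, for $\op a\in1+\mathcal T$,
\begin{equation}\label{eq:cofactor}
\det(\op a+s\,gg^*)=\det\op a+s\det\op a_{H'}^{H'}.
\end{equation}
Take $\op a=\op q_B+zM^*M$ and extract the coefficient of $z^n$. We find that $p_Bc_B(g)$ equals, wherever $p_B>0$, the density in $B$ of the DPP associated with $H'$. So $c_B(g)$ is the density on $\F_B$ of the absolutely continuous part of the law of that process with respect to the law of $\X$. It is therefore a non-negative supermartingale in $B$, with mean at most $1$. For a general $g$, by homogeneity, it is a non-negative supermartingale with mean at most $\|\proj Hg\|^2$.

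Let $(e_i)$ be an orthonormal basis of $L^2(C)$ and set $\Gamma_C=\sup_r\sum_ic_{S_r}(e_i)$. Since $\sum_i\|\proj He_i\|^2=\E[N_C]$, the maximal inequality gives the tail bound.

Now let $f,h$ be as in the statement and $B=S_r$. The vector $h_1=\rP_Bf-h=\rP_B(f-h)$ lies in $\ker M$. By Definition \ref{def:P}, $1_B^\perp h_1$ is the point of the subspace $1_B^\perp\ker M$ nearest to $1_B^\perp(f-h)$, so $\|1_B^\perp h_1\|\leq\|1_B^\perp(f-h)\|$. It remains to sum \eqref{eq:cB} over $g=e_i$.
\end{proof}

\section{Determinantal linear processes on direct integrals}\label{sec:DLP}

In this section we construct DLP for a general splitting, as linear spans of DPP. The results of Section \ref{sec:mean} then apply to them.

\subsection{Measurable splittings}

Let $\tau$ be a $\sigma$-finite measure on a standard Borel space $T$, and let $d:T\to\{1,2,\dots,\infty\}$ be Borel. In this section,
\[E=\int_T^\oplus E_t\dd\tau(t),\qquad E_t=\K^{d(t)},\text{ or }\ell^2\text{ if }d(t)=\infty .\]
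Kernels are defined as before, by means of sets $T_r$ increasing to $T$. The setting of \cite{KL19} is that of a counting measure $\tau$ and finite $d$.

If $d(t)<\infty$, let $\nu_l^t$ be the invariant measure of mass $\binom{d(t)}l$ on the $l$-dimensional subspaces of $E_t$. The Grassmannians of $\ell^2$ carry no invariant probability measure, so we enlarge them. If $d(t)=\infty$, a \emph{subspace at $t$} is a finite-dimensional subspace of $\K^{\mathbb N}$ on which $\lim_N\frac1N\sum_{i\leq N}\bar v_iv'_i$ exists and is an inner product; we endow it with this inner product. We let $\nu^t_l$ be $1/l!$ times the law of the span of $l$ independent standard Gaussian sequences. If $d(t)<\infty$, a subspace at $t$ is just a subspace of $E_t$.

An \emph{adapted subspace} is a family $Q=(Q_t)$, where $Q_t$ is a subspace at $t$ and $\sum_{t\in T_r}\dim Q_t<\infty$ for all $r$. We regard it as the configuration of the pairs $(t,Q_t)$ with $Q_t\neq0$. On such pairs, consider the measure
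\[\rho=\dd\tau(t)\sum_{l\geq1}\tau(\{t\})^{l-1}\nu_l^t\qquad(0^0=1),\]
which charges only lines outside the atoms of $\tau$. The reference measure $\nu$ on finite-dimensional adapted subspaces is $\sum_{j\geq0}\rho^{\otimes j}/j!$, restricted to distinct base points. In finite dimension and for the counting measure, it is the measure $\nu^{E,\sigma}$ of \cite{KL19}. Each adapted subspace $Q$ is itself a space split into countably many finite-dimensional blocks, and has a reference measure $\nu^Q$, built from the counting measure. As in \cite{KL19}, the \emph{incidence measure} of a random adapted subspace $\Q$ is $\E[\nu^\Q]$.

Choose $H\subseteq E\oplus E'$ as in Section \ref{sec:setup}. There are vectors $\kappa_{t,i}\in H$, measurable in $t$, with $\sum_i\|\kappa_{t,i}\|^2<\infty$, such that the coordinates of $h(t)$ are $\langle\kappa_{t,i},h\rangle$. Set $\kappa_{t,v}=\sum_i\kappa_{t,i}v_i$. If $d(t)=\infty$, this series converges for almost every Gaussian sequence $v$. For $\nu$-almost every $R$ we thus get a linear map $\kappa_R:\bigoplus_tR_t\to H$, and we put $\op k_R^R=\kappa_R^*\kappa_R$. In the setting of \cite{KL19}, this is the usual compression.

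\subsection{Existence, uniqueness and mean projection}

\begin{theorem}\label{thm:DLP}
For every kernel $\op k$ on $E$ there is a random adapted subspace $\Q$, unique in law, whose incidence measure is $\det\op k_R^R\dd\nu(R)$.
\end{theorem}

\begin{proof}
Let $\lambda_t$ be the uniform measure of mass $d(t)$ on the unit sphere of $E_t$ if $d(t)<\infty$, and the standard Gaussian measure on $\K^{\mathbb N}$ otherwise. Let $S$ be the set of pairs $(t,v)$, with the measure $\lambda=\dd\tau(t)\dd\lambda_t(v)$. Sending $f$ to the function $\sum_i\bar v_if(t)_i$ embeds $E$ isometrically in $L^2(S,\lambda)$. Extended by zero, $\op k$ becomes a kernel on $L^2(S,\lambda)$, with the same $H$ and with evaluation vectors $\kappa_{t,v}$. Let $\X$ be its DPP, and let $\Q_t$ be the span of the $v$ such that $(t,v)\in\X$.

For $x=((t_i,v_i))_{i\leq n}$, let $R=R(x)$ be the adapted subspace spanned by $x$. Let $V:\K^n\to\bigoplus_tR_t$ send the standard basis to the $v_i$, and set $\gamma(x)=\det V^*V$. Then $M_x^*=\kappa_RV$. If $B$ is the part of $S$ above $T_r$, it follows that
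\begin{equation}\label{eq:factor}
\det(\op k(x_i,x_j))=\gamma(x)\det\op k_R^R,\qquad p_B(x)=\gamma(x)\det\begin{pmatrix}\op q_B&-\kappa_R\\\kappa_R^*&0\end{pmatrix},
\end{equation}
where both left-hand sides vanish if $\gamma(x)=0$.

In a single block, the span maps the measure $\gamma\,\lambda_t^{\otimes l}/l!$ to $\nu^t_l$. Indeed, for finite $d=d(t)$ the image is invariant, and the Gram--Schmidt procedure shows that its mass is $\frac{d^l}{l!}\prod_{i=0}^{l-1}(1-i/d)=\binom dl$. For $d=\infty$, we have $\gamma=1$ almost everywhere, by the law of large numbers. Moreover, given the span, the law of the vectors is invariant under the isometries of the span. For finite $d$ this follows from invariance under the isometries of $E_t$. For $d=\infty$, the vectors form an orthonormal basis whose law is invariant under right multiplication by unitary $l\times l$ matrices.

Almost everywhere, two points can share a base point only at an atom. Grouping the points by base point, we find that $x\mapsto R(x)$ maps $\sum_n\gamma\,\lambda^{\otimes n}/n!$ to $\nu$. The first equality of \eqref{eq:factor} then gives
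\[\E\Big[\sum_{Y\subseteq\X\text{ finite}}\delta_{R(Y)}\Big]=\det\op k_R^R\dd\nu(R).\]
Now restrict everything to $T_r$. By the second equality of \eqref{eq:factor}, given $\Q$, the points of $\X$ form a basis of $\Q$ whose law is invariant under the isometries of each $\Q_t$. So the conditional expectation of $\sum_Y\delta_{R(Y)}$ is an invariant measure on the adapted subspaces of $\Q$. It gives mass $\prod_t\binom{\dim\Q_t}{l_t}$ to those of dimensions $(l_t)$, and is therefore $\nu^\Q$. This proves existence.

For uniqueness, restrict again to $T_r$. The M\"obius formula \cite[Proposition 2.6]{KL19}, applied in a finite-dimensional split space $Q$ to the measure $\delta_Q$, states that
\[\delta_Q=\iint(-1)^{\dim R-\dim R'}\delta_{R'}\dd\nu^R(R')\dd\nu^Q(R).\]
Taking the expectation at $Q=\Q$ expresses the law of $\Q$ in terms of its incidence measure. Fubini's theorem applies because $\int2^{\dim R}\det\op k_R^R\dd\nu(R)=\det(1+2\cdot1_{T_r}\op k1_{T_r})$ is finite.
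\end{proof}

\begin{corollary}\label{cor:DLP}
For $f\in E$ and $B$ the part of $S$ above a Borel subset of some $T_r$, the vector $\rP_Bf$ depends only on the restriction of $\Q$ to that subset. Theorem \ref{thm:mean} holds for the DLP $\Q$ and its own filtration. In particular $\E[\ext\rP]=\ext\op k$ on $\ext E$, in the sense of matrix coefficients.
\end{corollary}

\begin{proof}
The constraints of Definition \ref{def:P} read $\sum_i\bar v_i(h(t)_i-f(t)_i)=0$ for $(t,v)\in\X\cap B$. They depend only on the spans $\Q_t$, and a martingale remains one for any smaller filtration to which it is adapted.
\end{proof}

If $E$ has finite dimension and $\op k=\proj H$, then $\rP$ is the projection on $H$ parallel to $\Q^\perp$. This is the adjoint of the operator $\op P^\Q$ of \cite{KL19}, and we recover \eqref{eq:KL}.

\section{The exterior algebra and number rigidity}\label{sec:ext}

We return to the point process of Section \ref{sec:DPP} and study the minors of $\rP$ as elements of $L^2(\F_S)$.

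\subsection{Parseval's identity}

Let $(h_i)$ and $(h^\perp_j)$ be orthonormal bases of $H$ and of its orthogonal in $\tilde E$. For finite sets of indices $I,J$ of the same size, let
\[\chi_{IJ}=\det(\langle h_i,\rP h^\perp_j\rangle)_{i\in I,\,j\in J},\qquad\chi_{\varnothing\varnothing}=1.\]
The pairs $(I,J)$ index a basis of the Fock space $\bigoplus_m\ext^mH^*\otimes\ext^mH^\perp$. The isometry in the next proof is a form of Neretin's embedding \cite{Ner05}. What we add is that its coordinates are the minors of $\rP$.

\begin{theorem}[Expansion]\label{thm:parseval}
Every $\Phi\in L^2(\F_S)$ satisfies $\E|\Phi|^2=\sum_{I,J}|\E[\bar\chi_{IJ}\Phi]|^2$, and hence $\Phi=\sum_{I,J}\E[\bar\chi_{IJ}\Phi]\,\chi_{IJ}$.
\end{theorem}

\begin{proof}
For a weight $w$, the operator $D_w=w_H^H$ is invertible and $L_w=D_w^{-1}w_{H^\perp}^H$ is Hilbert--Schmidt. The right-hand side of \eqref{eq:key1} equals $\det D_w\det(\delta_{ij}+\langle g_i,D_w^{-1}\proj Hwf_j\rangle)$. Therefore $\E[\Psi_w\chi_{IJ}]$ is $\det D_w$ times the $(I,J)$ minor of $L_w$. For two weights $v,w$, the Cauchy--Binet formula gives
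\begin{align*}
\sum_{I,J}\E[\Psi_w\chi_{IJ}]\,\overline{\E[\Psi_v\chi_{IJ}]}&=\det D_w\det(1+L_wL_v^*)\det D_v\\
&=\det\big(w_H^Hv_H^H+w_{H^\perp}^Hv_H^{H^\perp}\big)=\det(wv)_H^H=\E[\Psi_w\Psi_v].
\end{align*}
Thus $\Phi\mapsto(\E[\bar\chi_{IJ}\Phi])_{I,J}$ is an isometry from the span of the $\Psi_w$ into $\ell^2$. This span is dense, and each coordinate is continuous because $\chi_{IJ}\in L^2$.
\end{proof}

Let $\mathcal I_r$ be the $\sigma$-field generated by $N_{S_r}$, $\F_{S\setminus S_r}$ and the null events. These $\sigma$-fields decrease with~$r$. We need the following zero-one law.

\begin{corollary}\label{cor:HS}
If $\op k$ is a projection, then $\bigcap_r\mathcal I_r$ is trivial.
\end{corollary}

\begin{proof}
Let $\Theta\in L^2$ be real and measurable for every $\mathcal I_r$. Suppose that the $f_i,g_i$ are supported in $S_r$ and that the weight $w$ is constant on $S_r$. Then $w$ commutes with $A=1+s\op u$, so $\det(wA)_H^H$ and $\det(wA^*)_H^H$ are complex conjugates. Such $\Psi_w$ are total in the real space $L^2(\mathcal I_r)$. Taking the coefficient of $s^m$ in \eqref{eq:key1}, we obtain
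\[\E[\Theta\det(\langle g_i,\rP f_j\rangle)]=\overline{\E[\Theta\det(\langle f_i,\rP g_j\rangle)]}.\]
By Theorem \ref{thm:mean}, both sides are continuous in the vectors, so this holds for all $f_i,g_i\in E=\tilde E$. The right-hand side is zero if the $f_i$ belong to $H^\perp$, because each $\rP_r$ has range $H$. Hence $\E[\Theta\chi_{IJ}]=0$ for $I\neq\varnothing$, and $\Theta$ is constant by Theorem \ref{thm:parseval}.
\end{proof}

\subsection{The case of equality}

Following \cite{GP17}, we call $\X$ \emph{number rigid} in a window $B$ if $N_B$ is almost surely equal to an $\F_{S\setminus B}$-measurable variable. We call it \emph{tolerant} in $B$ if, given $\F_{S\setminus B}$ and $N_B$, the law of $\X\cap B$ is almost surely equivalent to the measure induced by $\lambda^{\otimes N_B}$ on sets of $N_B$ distinct points of $B$.

For $\op u=\sum f_ig_i^*$ of finite rank on $E$, and $A=1+\op u$, set
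\[\delta_{\op k}(\op u)=\det\big(1+\op k^{1/2}(A^*A-1)\op k^{1/2}\big)-\E|\det(1+\op u\rP)|^2 .\]
This number is non-negative by \eqref{eq:key2}, and continuous in the $f_i,g_i$ by Theorem \ref{thm:mean}. By \eqref{eq:gram},
\[\delta_{\op k}(fg^*)=\langle g,\op kg\rangle\langle f,(1-\op k)f\rangle-\Var\langle g,\rP f\rangle.\]

\begin{theorem}[Variance]\label{thm:equality}
For any kernel $\op k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Var\langle g,\rP f\rangle=\langle g,\op kg\rangle\langle f,(1-\op k)f\rangle$ for all $f,g\in E$.
\item[(b)] $\delta_{\op k}(\op u)=0$ for all $\op u$ of finite rank.
\item[(c)] For every $r$, the process is tolerant in $S_r$, and the law of $N_{S_r}$ given $\F_{S\setminus S_r}$ almost surely charges at most two values.
\end{enumerate}
If $\op k$ is a projection, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] For every $r$, the process is number rigid and tolerant in $S_r$.
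\item[(e)] The $\chi_{IJ}$ form an orthonormal basis of $L^2(\F_S)$.
\end{enumerate}
\end{theorem}

We first treat trace class kernels, and then reduce to them by conditioning. If $\op k$ is trace class, $N_S$ is a sum of independent Bernoulli variables whose parameters are the eigenvalues \cite[Theorem~7]{HKPV06}. So $N_S$ takes at most two values if and only if at most one eigenvalue, counted with multiplicity, lies in $(0,1)$. The two values are then consecutive.

\begin{lemma}\label{lem:trace}
If $\op k$ is trace class and $S_r=S$ for all $r$, then \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent.
\end{lemma}

\begin{proof}
Write $\op k=\sum_i\beta_i\varphi_i\varphi_i^*$ with $(\varphi_i)$ orthonormal. For a finite set $J$, let $\pi_J=\prod_{i\in J}\beta_i\prod_{i\notin J}(1-\beta_i)$. For a bounded operator $A$ and $x\in S^n$, define
\[\omega_A(x)=\Big(\sqrt{\pi_J}\,\det\big((A\varphi_i)(x_j)\big)_{i\in J,\,j\leq n}\Big)_{|J|=n},\]
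and put $\omega=\omega_1$. By Andr\'eief's identity and the expansion in principal minors, $\omega_A(x)\in\ell^2$ almost everywhere, and
\[\int_{[S]}\langle\omega_{A'},\omega_A\rangle=\sum_J\pi_J\det(\langle A'\varphi_i,A\varphi_j\rangle)_{i,j\in J}=\det\big(1+(A'^*A-1)\op k\big).\]
Take for $A'$ a weight and compare with \eqref{eq:char}. We find that $p_S=\|\omega\|^2$ and $p_S\det(1+\op u\rP)=\langle\omega,\omega_{1+\op u}\rangle$ almost everywhere. Consequently
\begin{equation}\label{eq:dist}
\delta_{\op k}(\op u)=\int_{[S]}\operatorname{dist}\big(\omega_{1+\op u}(x),\K\,\omega(x)\big)^2 .
\end{equation}

Assume (c). For each $n$, at most one set $J$ of size $n$ has $\pi_J>0$. If there is one, tolerance says that $\omega\neq0$ at almost every tuple of $n$ distinct points. The integrand of \eqref{eq:dist} thus vanishes almost everywhere, and (b) holds. Clearly (b) implies (a).

Assume (a), and fix $n\geq1$ and a set $J$ of size $n$ with $\pi_J>0$. Let $\mathcal V$ be the closed space of antisymmetric $\xi\in L^2(S^n;\ell^2)$ such that $\xi(x)\in\K\,\omega(x)$ almost everywhere. The vectors $\omega_w=\Psi_w\omega$ are total in $\mathcal V$. If $\op u$ has rank one, so has $w^{-1}\op uw$, and \eqref{eq:dist} gives
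\[(1+\op u)^{\otimes n}\omega_w=\Psi_w\,\omega_{1+w^{-1}\op uw}\in\mathcal V .\]
Hence $\mathcal V$ is stable under $(1+\op u)^{\otimes n}$. By Gaussian elimination, every finite rank perturbation $A$ of the identity is a product of rank one perturbations. So $\omega_A\in\mathcal V$ for all such $A$.

We can choose the functions $A\varphi_i$, $i\in J$, freely. Let them be indicator functions of disjoint sets of finite measure, from a countable ring which separates points and covers $S$. Every tuple of distinct points makes the $J$-th coordinate of $\omega_A$ non-zero for one of these choices. So the $J$-th coordinate of $\omega$ is non-zero at almost every such tuple, which proves tolerance.

Suppose that another set $J'$ of size $n$ has $\pi_{J'}>0$. Let $A=1-\varphi_i\varphi_i^*$ with $i\in J'\setminus J$. The $J$-th coordinates of $\omega_A$ and $\omega$ agree, which forces $\omega_A=\omega$ almost everywhere. But the $J'$-th coordinate of $\omega_A$ is zero, a contradiction. Two eigenvalues in $(0,1)$ would provide two such sets, so (c) holds.
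\end{proof}

The random kernel in the next lemma is the conditional kernel of \cite{BQS21}. We give a proof because we need its relation with $\rP$.

\begin{lemma}\label{lem:cond}
Let $B$ be a window. There is an $\F_{S\setminus B}$-measurable trace class kernel $\op k_B$ on $L^2(B)$ such that, given $\F_{S\setminus B}$, the process $\X\cap B$ is the DPP with kernel $\op k_B$. For every $\op u$ of finite rank on $L^2(B)$, one has $\delta_{\op k}(\op u)=\E[\delta_{\op k_B}(\op u)]$.
\end{lemma}

\begin{proof}
Let $W=S_r\setminus B$, let $x$ list $\X\cap W$, and let $\op k^{(r)}$ be the operator $f\mapsto1_B\rP_Wf$ on $L^2(B)$. By Definition \ref{def:P}, it is a compression of the orthogonal projection on the closure of $1_W^\perp\ker M_x$, so $0\leq\op k^{(r)}\leq1$. By \eqref{eq:mart}, its matrix coefficients are bounded martingales. Hence $\op k^{(r)}$ converges weakly, almost surely, to a positive contraction $\op k_B$ with mean $1_B\op k1_B$. The trace of $\op k_B$ is thus integrable. Since $\op k^{(r)}=\E[\op k_B\mid\F_W]$, the convergence theorem for closed martingales in a Banach space shows that $\op k^{(r)}\to\op k_B$ almost surely in trace norm.

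Let $v$ be a weight in $B$ and $w$ a weight in $W$, and set $\op a=v(1+\op u)-1$, an operator on $L^2(B)$. Apply Lemma \ref{lem:exp} on $W$ with $\op q=\op q_W+\op a_H^H$ and $\op c_y=w(y)\kappa_y\kappa_y^*$. The bordered operator is $\op b_{W,x}$ with $\op a_H^H$ added to its first block. By \eqref{eq:ker}, its kernel contains that of $\op b_{W,x}$. If $\op b_{W,x}$ is invertible, its determinant is $p_W\det(1+\op a\op k^{(r)})$, by \eqref{eq:system}. Since $w+\op a=wv(1+\op u)$, we obtain
\[\E\big[\Psi_w\det(1+\op a\op k^{(r)})\big]=\det(w+\op a)_H^H=\E\big[\Psi_w\Psi_v\det(1+\op u\rP)\big].\]
This identifies a conditional expectation given $\F_W$. Letting $r\to\infty$ yields
\begin{equation}\label{eq:cond}
\E\big[\Psi_v\det(1+\op u\rP)\mid\F_{S\setminus B}\big]=\det\big(1+(v(1+\op u)-1)\op k_B\big).
\end{equation}
Almost surely, this holds for all $v$ in a countable multiplicative family generating $\F_B$. Compare with \eqref{eq:char} for the kernel $\op k_B$. The case $\op u=0$ gives the conditional law. The general case shows that $\det(1+\op u\rP)$, as a function of $\X\cap B$, is the corresponding variable for $\op k_B$. So the second term of $\delta_{\op k}(\op u)$ is the mean of that of $\delta_{\op k_B}(\op u)$. The same holds for the first term, by \eqref{eq:cond} with $v=1$ and $A^*A-1$ in place of $\op u$.
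\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
We use Lemma \ref{lem:cond}, the positivity and continuity of $\delta$, and separability. They show that (a) holds for $\op k$ if and only if, for every $r$, it holds almost surely for $\op k_{S_r}$. The same is true of (b). Lemma \ref{lem:trace} now gives the equivalence of (a), (b) and (c).

Let $\op k$ be a projection. Clearly (d) implies (c). Assume (c), and set $\theta_r=N_{S_r}-\E[N_{S_r}\mid\F_{S\setminus S_r}]$. The two possible values being consecutive, $|\theta_r|\leq1$. A subsequence converges weakly in $L^2$ to a variable $\Theta$. Since $\theta_r$ is $\mathcal I_r$-measurable, $\Theta$ is constant by Corollary \ref{cor:HS}. If $B\subseteq S_r$, then $\theta_r-N_B$ is $\F_{S\setminus B}$-measurable, and therefore
\[N_B-\E[N_B\mid\F_{S\setminus B}]=\theta_r-\E[\theta_r\mid\F_{S\setminus B}].\]
Along the subsequence, the right-hand side tends weakly to $0$. This proves (d).

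By \eqref{eq:gram} and comparison of leading coefficients, (b) gives $\E|\chi_{IJ}|^2=1$. Parseval's identity for $\Phi=\chi_{IJ}$ then shows that the family is orthogonal, so (e) holds. Conversely, (e) implies (a) because
\[\langle g,\rP f\rangle=\langle g,\proj Hf\rangle+\sum_{i,j}\langle g,h_i\rangle\,\chi_{\{i\}\{j\}}\,\langle h_j^\perp,f\rangle\quad\text{in }L^2.\qedhere\]
\end{proof}

\section{The quaternion case}\label{sec:quat}

Let now $\K=\mathbb H$, with scalars acting on the right. A hat denotes restriction of scalars to $\mathbb C$. For self-adjoint $\op q\in1+\mathcal T$, let $\det\op q$ be the product of its eigenvalues. This is Moore's determinant, and $\det\hat{\op q}=(\det\op q)^2$. For any square matrix $N$, Study's determinant is $\Sdet N=\det\hat N=\det(N^*N)$. Quaternionic DPP with trace class kernels were constructed by Kargin \cite{Kar14}. In finite dimension, Kassel and L\'evy proved that $\E[\rP+\rP^*]=2\proj H$ \cite[Theorem 6.12]{KL19}. The symmetrisation can be dropped, along with the other restrictions.

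\begin{theorem}\label{thm:quat}
Over the quaternions, Theorems \ref{thm:rec} and \ref{thm:DLP} hold, and Theorem \ref{thm:mean} and Corollary \ref{cor:DLP} hold in degree $m=1$. In particular, $\E\langle g,\rP f\rangle=\langle g,\op kf\rangle$ for every kernel $\op k$ and all $f,g\in E$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:exp} holds on the real Banach space of self-adjoint trace class operators. Indeed, by Newton's identities $e_N(\op a)$ is a polynomial in the traces of the powers of $\hat{\op a}$, and it obeys the same bound as before. If $\op c$ has rank one, $z\mapsto\det(\op q+z\op c)$ extends to an entire function whose square is a polynomial of degree at most two, so it is affine.

The construction of $p_B$ and $\X$ uses only self-adjoint operators and is unchanged. Formula \eqref{eq:border} over $\mathbb C$ gives $\det\hat{\op b}=p_B^2$, so that $\rP_B$ is defined. The identities \eqref{eq:factor} follow from their complex forms by taking square roots, and the rest of the proof of Theorem \ref{thm:DLP} applies as it stands.

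In the proof of Theorem \ref{thm:rec}, adding $s\,gg^*$ to $\op q_B$, with $s\geq0$, multiplies $\det\hat{\op b}$ by $(1+sc_B(g))^2$, and hence $p_B$ by $1+sc_B(g)$. Formula \eqref{eq:cofactor} holds for $\op a\geq0$, because its left-hand side is affine in $s$, with a non-negative slope whose square is the complex determinant of $\op a_{H'}^{H'}$. So this proof applies too.

In the proof of Proposition \ref{prop:key}, \eqref{eq:ratio} becomes $\det\hat{\op b}'=p_B^2\Sdet(1+\op u\rP_B)$. The inequality \eqref{eq:CS} for $\hat Z,\hat Z'$ gives $|\det\hat{\op b}'|\leq p_Bp_B'$. Therefore
\begin{equation}\label{eq:quat}
\E\big[\Psi_w\Sdet(1+\op u\rP_B)\big]\leq\det(A^*wA)_H^H .
\end{equation}
Take $\op u=s\,fg^*$ with $s$ real. The left-hand side is $\E[\Psi_w|1+s\langle g,\rP_Bf\rangle|^2]$. The two sides are differentiable in $s$ and agree at $s=0$, so their derivatives agree there. Hence the real part of $\E[\Psi_w\langle g,\rP_Bf\rangle]$ is the same for all windows $B$ outside which $w=1$. Multiplying $f$ on the right by a quaternion, we see that this is true of the whole expectation. Thus $\langle g,\rP_Bf\rangle$ is a martingale. The bounds follow from \eqref{eq:quat} and \eqref{eq:gram} with $m=1$, and we conclude as in Theorem \ref{thm:mean}.
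\end{proof}

The restriction to degree one is necessary. The number $|\langle g,\rP f\rangle|^2$ is a $2\times2$ minor of $\hat\rP$, and its mean exceeds the same minor of $\hat{\op k}$ by $\Var\langle g,\rP f\rangle$. So $\E[\ext^2\hat\rP]=\ext^2\hat{\op k}$ only if $\rP$ is deterministic. In the setting of \cite{KL19}, the following exact formula replaces \eqref{eq:KL}.

\begin{proposition}
Let $H$ be a subspace of a finite-dimensional quaternionic space $E=E_1\oplus\dots\oplus E_s$, and let $\Q$ be the associated DLP. Suppose that the event $\Omega=\{\dim\Q_i=n_i\text{ for all }i\}$ has positive probability. Then, for every endomorphism $\op u$ of $E$, the expectation $\E[1_\Omega\Sdet(1+\op u\rP)]$ is the coefficient of $z_1^{n_1}\cdots z_s^{n_s}$ in
\[\det\Big((1+\op u)^*\Big(\sum_iz_i\proj{E_i}\Big)(1+\op u)\Big)_H^H .\]
\end{proposition}

\begin{proof}
Let $B=S$ be the union of the unit spheres of the $E_i$, and use the notation of the proof of Proposition \ref{prop:key}. Since $1_B^\perp=0$, only tuples of $\dim H$ points contribute, and $p_S=\Sdet M$, $p'_S=\Sdet M'$. By Lemma \ref{lem:exp}, the coefficient in question is the integral of $p'_S$ over the tuples with $n_i$ points on the $i$-th sphere. On this connected product of spheres, $p_S$ is a polynomial function. It is not identically zero, so it is positive almost everywhere. Wherever it is positive, $p'_S=p_S\Sdet(1+\op u\rP)$.
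\end{proof}

The operators $\hat{\op u}$ make up a real form of the endomorphisms of $\hat E$, and $\Sdet(1+\op u\rP)=\Tr(\ext\hat{\op u}\,\ext\hat\rP)$. The proposition therefore determines the mean of every minor of $\hat\rP$.

\section*{Concluding remarks}

We proved Theorem \ref{thm:equality} for point processes with real or complex kernels. Does it hold for DLP with larger blocks, and over the quaternions?

Example \ref{ex:bergman} shows that $\rP f$ may fail to be square integrable. For which subspaces $H$ does it belong to $H$ almost surely, for every $f$ supported in a window?

Self-adjointness enters our proofs through the least-squares problem and the inequality \eqref{eq:CS}. The identity \eqref{eq:key1} suggests a martingale for other kernels too, but we do not know when it would be uniformly integrable.

\begin{thebibliography}{HKPV06}

\bibitem[BLPS01]{BLPS01} I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29, 2001.

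\bibitem[Buf20]{Buf20} A. I. Bufetov. Conditional measures of determinantal point processes. \emph{Funct. Anal. Appl.} 54, 2020.

\bibitem[BL21]{BL21} A. I. Bufetov and P. Lazag. A determinantal point process governed by an integrable projection kernel is Giambelli compatible. arXiv:2111.05606.

\bibitem[BQ22]{BQ22} A. I. Bufetov and Y. Qiu. The Patterson--Sullivan interpolation of pluriharmonic functions for determinantal point processes on complex hyperbolic spaces. arXiv:2101.09622.

\bibitem[BQS21]{BQS21} A. I. Bufetov, Y. Qiu and A. Shamov. Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture. \emph{J. Eur. Math. Soc.} 23, 2021. arXiv:1612.06751.

\bibitem[DKM20]{DKM20} M. Derezi\'nski, R. Khanna and M. W. Mahoney. Improved guarantees and a multiple-descent curve for column subset selection and the Nystr\"om method. \emph{NeurIPS}, 2020.

\bibitem[EZ60]{EZ60} S. M. Ermakov and V. G. Zolotukhin. Polynomial approximations and the Monte-Carlo method. \emph{Theory Probab. Appl.} 5, 1960.

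\bibitem[GY05]{GY05} H.-O. Georgii and H. J. Yoo. Conditional intensity and Gibbsianness of determinantal point processes. \emph{J. Stat. Phys.} 118, 2005. arXiv:math/0401402.

\bibitem[Gho15]{Gho15} S. Ghosh. Determinantal processes and completeness of random exponentials: the critical case. \emph{Probab. Theory Related Fields} 163, 2015. arXiv:1211.2435.

\bibitem[GP17]{GP17} S. Ghosh and Y. Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. \emph{Duke Math. J.} 166, 2017.

\bibitem[HKPV06]{HKPV06} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag. Determinantal processes and independence. \emph{Probab. Surv.} 3, 2006.

\bibitem[Kar14]{Kar14} V. Kargin. On Pfaffian random point fields. \emph{J. Stat. Phys.} 154, 2014. arXiv:1210.6603.

\bibitem[KL19]{KL19} A. Kassel and T. L\'evy. Determinantal probability measures on Grassmannians. arXiv:1910.06312.

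\bibitem[KL22]{KL22} A. Kassel and T. L\'evy. On the mean projection theorem for determinantal point processes. arXiv:2203.04628.

\bibitem[Lyo03]{Lyo03} R. Lyons. Determinantal probability measures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98, 2003.

\bibitem[Mac75]{Mac75} O. Macchi. The coincidence approach to stochastic point processes. \emph{Adv. Appl. Probab.} 7, 1975.

\bibitem[Mau76]{Mau76} S. B. Maurer. Matrix generalizations of some theorems on trees, cycles and cocycles in graphs. \emph{SIAM J. Appl. Math.} 30, 1976.

\bibitem[Ner05]{Ner05} Yu. A. Neretin. Determinantal point processes and fermionic Fock space. arXiv:math-ph/0505041.

\bibitem[Ols20]{Ols20} G. Olshanski. Determinantal point processes and fermion quasifree states. \emph{Comm. Math. Phys.} 378, 2020. arXiv:2002.10723.

\bibitem[ST03]{ST03} T. Shirai and Y. Takahashi. Random point fields associated with certain Fredholm determinants~I. \emph{J. Funct. Anal.} 205, 2003.

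\bibitem[Sos00]{Sos00} A. Soshnikov. Determinantal random point fields. \emph{Russian Math. Surveys} 55, 2000.

\end{thebibliography}

\end{document}
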